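\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hfill\vrule width 6pt height 6pt depth 0pt\par\medskip}
\newcommand{\Proof}{\noindent{\sc Proof}\hspace{0.2in}}
\newcommand{\F}{{\cal F}}
\newcommand{\I}{{\cal I}}
\newcommand{\J}{{\cal J}}
\newcommand{\cc}{2^{\aleph_0}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{$\ell^\infty$ with its weak topology is not a Radon space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct in ZFC a probability measure on the weakly Borel subsets of
$\ell^\infty$ which vanishes on every weakly compact set. This settles the
case of $\ell^\infty$ in a problem of L.~Schwartz. We also show that
Talagrand's measure does not measure all weakly open sets, and that in ZFC
some $\aleph_1$ nonmeasurable filters have intersection of measure zero.
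\end{abstract}

Our main purpose is to construct the measure described in the abstract. The
construction uses no axioms beyond ZFC and no results beyond basic measure
theory and functional analysis.

Subsets of $\omega$ are identified with their characteristic functions, so
that $2^\omega\subseteq\ell^\infty$. For subsets of $2^\omega$ the words
\emph{Borel}, \emph{compact} and \emph{clopen} refer to the product topology.
The word \emph{weakly} refers to the weak topology of $\ell^\infty$, or to its
restriction to the weakly closed set $2^\omega$. Filters are proper filters on
$\omega$ containing all cofinite sets, and $\mu$ is the standard measure on
$2^\omega$. Measures are countably additive. A \emph{charge} is a finitely
additive function $\nu:{\cal P}(\omega)\to[0,\infty)$ which vanishes on finite
sets.

\section{Introduction}

We first recall how intersections of filters lead to measures on
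$\ell^\infty$. Every ultrafilter defines a bounded linear functional on
$\ell^\infty$, so it is a weakly clopen subset of $2^\omega$. Every filter is
an intersection of ultrafilters, so it is weakly closed.

\begin{theorem}[Sierpi\'nski, Talagrand {[T1]}]\label{tal}
A filter either has measure zero or is nonmeasurable with outer measure $1$.
Ultrafilters are nonmeasurable. Countably many nonmeasurable filters have a
nonmeasurable intersection. \QED
\end{theorem}

Hence $\mu$ can be extended by giving measure $1$ to all nonmeasurable
filters. The completed extension is \emph{Talagrand's measure}. It has the
same measure algebra as $\mu$, and it makes every bounded linear functional on
$\ell^\infty$ measurable; see [T2] and [F, \S464].

A weakly closed set may depend on uncountably many functionals, and
\ref{tal} does not extend to uncountable families.

\begin{theorem}[Fremlin, see {[Ba1]}]\label{fr}
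Under Martin's Axiom there are $\cc$ nonmeasurable filters such that any
uncountably many of them have intersection of measure zero. \QED
\end{theorem}

\begin{theorem}[Bartoszy\'nski, Shelah {[BS]}]
Consistently, there are fewer than $\cc$ ultrafilters whose intersection has
measure zero. \QED
\end{theorem}

This leaves the question whether any atomless Borel probability measure on
$2^\omega$ can be extended to \emph{all} weakly closed sets. It is part of a
problem of Schwartz [S]. A Hausdorff space is a \emph{Radon space} if every
finite Borel measure on it is inner regular with respect to compact sets, and
the problem asks which Banach spaces are Radon spaces in their weak topology.
A real-valued measurable cardinal gives trivial counterexamples, carried by
discrete sets. In the absence of such cardinals, every space with a Kadec norm
is Radon in its weak topology (see [E] and [JR]). There are also
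counterexamples in ZFC.

\begin{theorem}[Talagrand {[T2]}, de Mar\'{\i}a and Rodr\'{\i}guez-Salinas {[MR]}]
There are Banach spaces which are not Radon spaces in their weak topology. The
space $\ell^\infty/c_0$ is one of them. \QED
\end{theorem}

Talagrand's example is a two-valued measure on a space of countably supported
functions on $\omega_1$. No such measure can work in $\ell^\infty$: countably
many functionals separate points, so every two-valued Borel measure is a point
mass. To the best of our knowledge the problem for $\ell^\infty$ has remained
open; see [T2], [JR] and [F, \S466] for its background.

Theorem \ref{main} solves it. The measure extends a mixture of product
measures which live on a continuum of widely separated scales. If we add to a
typical set a tail of a typical set of smaller scale, Borel sets do not notice
the change, and neither do large weakly open sets. This gives a Baire category
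theorem for large weakly open sets, from which the extension follows. The
estimate in \ref{absorb} is of the kind used by Kakutani [K], and the counting
argument in \ref{stable} is adapted from Talagrand's example on $\omega_1$.

In Section 3 we show that Lebesgue measure cannot replace this mixture, and we
remove Martin's Axiom from \ref{fr}.

\section{A Borel measure on $\ell^\infty$}

We now prove the main result.

\begin{theorem}\label{main}
There is an atomless Borel probability measure $\rho$ on $2^\omega$ which
extends to a measure on the weakly Borel subsets of $2^\omega$. Consequently
there is a probability measure on the weakly Borel subsets of $\ell^\infty$
which vanishes on all weakly compact sets, and $\ell^\infty$ with its weak
topology is not a Radon space.
\end{theorem}
\Proof
We need two simple facts about charges. For $X\subseteq\omega$, $m\in\omega$
and a charge $\nu$ let
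$$W(X,m,\nu)=\{Y\subseteq\omega : Y\cap m=X\cap m\ \hbox{ and }\
\nu(X\triangle Y)<1\}.$$

\begin{lemma}\label{charges}
\ \begin{enumerate}
\item If $O\subseteq2^\omega$ is weakly open and $X\in O$, then
$W(X,m,\nu)\subseteq O$ for some $m$ and some charge $\nu$.
\item If $\nu$ is a charge and $\nu(E_i\cap E_j)=0$ for all distinct
$i,j\in I$, then $\nu(E_i)=0$ for all but countably many $i\in I$.
\end{enumerate}
\end{lemma}
\Proof
1) Functionals on $\ell^\infty$ are bounded finitely additive signed measures
on $\omega$. Choose such $\varphi_1,\ldots,\varphi_r$ and $\varepsilon>0$ so
that $Y\in O$ whenever $|\varphi_i(Y)-\varphi_i(X)|<\varepsilon$ for all $i$.
Let $\lambda=\sum_i|\varphi_i|$. Then $\lambda(X\triangle Y)<\varepsilon$
implies $Y\in O$. Write $\lambda=\lambda_0+\lambda_1$, where
$\lambda_0(E)=\sum_{n\in E}\lambda(\{n\})$ and $\lambda_1$ is a charge. Take
$m$ with $\lambda_0(\omega\setminus m)<\varepsilon/2$ and let
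$\nu=2\lambda_1/\varepsilon$.

2) For each $k\geq1$ at most $k\,\nu(\omega)$ of the sets satisfy
$\nu(E_i)\geq1/k$. \QED

Next we define $\rho$. Divide $\omega$ into consecutive intervals $I_n$ with
$|I_n|=2^{2^{n+2}}$. For $0<t<1$ put
$$a_n(t)=2^{2^{nt}},\qquad p_i(t)=\frac{a_n(t)}{|I_n|}\quad\hbox{for }i\in I_n.$$
Let $\rho_t$ be the product measure on $2^\omega$ under which $i\in X$ with
probability $p_i(t)$, and let
$$\rho=\int_0^1\rho_t\,dt .$$
The integrand $\rho_t(B)$ is continuous in $t$ for clopen $B$, hence Borel in
$t$ for Borel $B$. Until the end of this section \emph{null} and \emph{almost
every} refer to $\rho$, and a \emph{positive} set is a Borel set $B$ with
$\rho(B)>0$.

Under $\rho_t$ the variable $|X\cap I_n|$ has mean $a_n(t)$ and variance at
most $a_n(t)$, and $\sum_n1/a_n(t)<\infty$. By Chebyshev's inequality and the
Borel--Cantelli lemma, $\rho_t$-almost every $X$ satisfies
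\begin{equation}\label{size}
a_n(t)/2\leq|X\cap I_n|\leq2a_n(t)\quad\hbox{for all but finitely many }n.
\end{equation}
Define the \emph{scale} of $X$ by
$$\tau(X)=\limsup_{n\to\infty}\frac1n\log_2\log_2(2+|X\cap I_n|).$$
By (\ref{size}), $\tau(X)=t$ for $\rho_t$-almost every $X$. So the
distribution of $\tau$ under $\rho$ is uniform on $(0,1)$. In particular
$\rho$ is atomless.

Call $Y$ \emph{thin} if $|Y\cap I_n|\leq2^{2^n}$ for all but finitely many
$n$. By (\ref{size}) almost every set is thin. Since
$p_i(t)\leq2^{-3\cdot2^n}$ for $i\in I_n$, a thin set $Y$ satisfies
$\sum_{i\in Y}p_i(t)<\infty$ for all $t$. Therefore
\begin{equation}\label{ad}
\hbox{if $Y$ is thin, then $X\cap Y$ is finite for almost every $X$.}
\end{equation}

For $X,Y\subseteq\omega$ and $m\in\omega$ write
$$X+_mY=X\cup(Y\setminus m).$$

\begin{lemma}\label{absorb}
Let $B$ be a Borel set. For $\rho\times\rho$-almost every pair $(X,Y)$ with
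$\tau(Y)<\tau(X)$ the following hold.
\begin{enumerate}
\item If $B$ is null, then $X+_mY\notin B$ for all $m$.
\item If $X\in B$, then $X+_mY\in B$ for infinitely many $m$.
\end{enumerate}
\end{lemma}
\Proof
Fix $0<s<t<1$ and write $p_i=p_i(t)$, $r_i=p_i(s)$. Then
$$\sum_i\frac{r_i^2}{p_i}=\sum_n\frac{a_n(s)^2}{a_n(t)}<\infty,$$
because the base $2$ logarithm of the $n$-th term is $2^{ns+1}-2^{nt}$, which
is at most $-2^{nt-1}$ once $n(t-s)\geq2$. Let $C=\exp(\sum_ir_i^2/p_i)$.

Let $X$ and $Y$ be independent, with laws $\rho_t$ and $\rho_s$. The law $Q_m$
of $X+_mY$ is the product measure with parameters $q_i=p_i$ for $i<m$ and
$q_i=p_i+r_i(1-p_i)$ for $i\geq m$. On the first $l$ coordinates, the density
$g$ of $Q_m$ with respect to $\rho_t$ satisfies
$$\int g^2\,d\rho_t=\prod_{i<l}\left(1+\frac{(q_i-p_i)^2}{p_i(1-p_i)}\right)
\leq\prod_{i<l}\left(1+\frac{r_i^2}{p_i}\right)\leq C .$$
By the Cauchy--Schwarz inequality,
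\begin{equation}\label{cs}
Q_m(E)\leq\sqrt{C\rho_t(E)}
\end{equation}
for all $m$ and all clopen $E$. Approximating by clopen sets in the measure
$Q_m+\rho_t$, we get (\ref{cs}) for all Borel $E$. So if $\rho_t(B)=0$, then
almost surely $X+_mY\notin B$ for all $m$.

Now let $B$ be any Borel set and let $\delta>0$. Take a clopen set $L$ with
$\rho_t(B\triangle L)<\delta$. For large $m$, membership in $L$ depends only
on the coordinates below $m$. For such $m$, if $X\in B$ and $X+_mY\notin B$,
then either $X\in B\setminus L$ or $X+_mY\in L\setminus B$. By (\ref{cs}) this
has probability at most $\delta+\sqrt{C\delta}$. Thus the probability that
$X\in B$ and $X+_mY\notin B$ tends to $0$ as $m\to\infty$. By Fatou's lemma,
(2) holds almost surely.

Finally, integrate over $s<t$. For (1) note that a null set $B$ has
$\rho_t(B)=0$ for almost every $t$. \QED

We will apply the operation $+_m$ repeatedly, so we need a set in which this
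can always be done.

\begin{lemma}\label{closed}
Let $K$ be a Borel set and $N$ a null set. There is a Borel set
$A\subseteq K\setminus N$ such that $K\setminus A$ is null and, for all
$Y\in A$ and $l\in\omega$, the set
$$A(Y,l)=\{X\in A : X\cap l=Y\cap l\ \hbox{ and }\ X+_mY\in A
\hbox{ for infinitely many }m\}$$
is positive.
\end{lemma}
\Proof
Almost every $Y\in K$ has the following two properties.
\begin{enumerate}
\item[(a)] For every $l$ the set
$\{X\in K: X\cap l=Y\cap l,\ \tau(X)>\tau(Y)\}$ is positive.
\item[(b)] For almost every $X\in K$ with $\tau(X)>\tau(Y)$ there are
infinitely many $m$ with $X+_mY\in K$.
\end{enumerate}
For (a), let $L$ be a basic clopen set such that $K\cap L$ is positive. Since
the distribution of $\tau$ is atomless, for almost every $Y\in K\cap L$ the
value $\tau(Y)$ is strictly less than the essential supremum of $\tau$ on
$K\cap L$. There are only countably many $L$, and (a) follows. Property (b)
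follows from \ref{absorb}(2) and Fubini's theorem.

Let $N_0$ be a null Borel set which contains $N$ and all $Y\in K$ failing (a)
or (b). Given $N_j$, let $N_{j+1}$ be the union of $N_j$ and the set of all
$Y$ for which
$$\{X:\tau(X)>\tau(Y)\ \hbox{ and }\ \exists m\ X+_mY\in N_j\}$$
is positive. By \ref{absorb}(1) and Fubini's theorem each $N_j$ is a null
Borel set. Put $A=K\setminus\bigcup_jN_j$.

Let $Y\in A$. Almost every $X\in K$ with $\tau(X)>\tau(Y)$ belongs to $A$,
satisfies $X+_mY\notin\bigcup_jN_j$ for all $m$, and satisfies $X+_mY\in K$
for infinitely many $m$. Together with (a) this shows that $A(Y,l)$ is
positive. \QED

Let $\I$ be the family of all sets covered by a set of the form
$$N\cup\{X:\nu(X)>0\},$$
where $N$ is null and $\nu$ is a charge. If $\nu_j$ ($j\in\omega$) are
charges, then so is $\sum_j2^{-j}\nu_j/(1+\nu_j(\omega))$. Hence $\I$ is a
$\sigma$-ideal.

\begin{lemma}\label{proper}
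No positive set belongs to $\I$.
\end{lemma}
\Proof
Let $B$ be positive, $N$ null and $\nu$ a charge. Using (\ref{ad}), choose
recursively thin sets $X_\alpha\in B\setminus N$, $\alpha<\omega_1$, with
pairwise finite intersections. By \ref{charges}(2), $\nu(X_\alpha)=0$ for some
$\alpha$. \QED

Say that an arbitrary set $E\subseteq2^\omega$ is \emph{large in} a Borel set
$B$ if $E\cap B'\notin\I$ for every positive $B'\subseteq B$. Among the Borel
sets $D$ with $E\cap D\in\I$ there is one of maximal measure. Fix such a $D$
and call $E^\star=2^\omega\setminus D$ the \emph{envelope} of $E$. Then
\begin{equation}\label{env}
E\setminus E^\star\in\I\quad\hbox{and}\quad E\hbox{ is large in }E^\star .
\end{equation}
If $\bigcup_kE_k$ is large in a positive set $B$, then
$B\setminus\bigcup_kE_k^\star$ is null. In that case some $E_k$ is large in a
positive subset of $B$.

For $O\subseteq2^\omega$ and $Y\subseteq\omega$ define
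$$O[Y]=\{X: X+_mY\in O\hbox{ for all but finitely many }m\}.$$

\begin{lemma}\label{stable}
If $O$ is weakly open and large in a Borel set $K$, then $O[Y]$ is large in
$K$ for almost every $Y$.
\end{lemma}
\Proof
For each $X\in O$ fix $m_X$ and a charge $\nu_X$ with
$W(X,m_X,\nu_X)\subseteq O$. Since
$X\triangle(X+_mY)\subseteq Y\setminus m$, we have
\begin{equation}\label{oy}
X\in O\ \hbox{ and }\ \nu_X(Y)<1\quad\Longrightarrow\quad X\in O[Y].
\end{equation}
Call a positive set $B$ \emph{stable} if there is a finite family ${\cal Y}_B$
of thin sets such that $O[Y]$ is large in $B$ for every thin $Y$ which has
finite intersection with all members of ${\cal Y}_B$.

We claim that every positive $B_0\subseteq K$ has a stable subset. Suppose
not. After shrinking $B_0$ we may assume that, for some $k\geq1$, the set
$$O_k=\{X\in O:\nu_X(\omega)<k\}$$
is large in $B_0$. We choose positive sets
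$B_0\supseteq B_1\supseteq\cdots\supseteq B_k$ and thin sets $Y_1,\ldots,Y_k$
with pairwise finite intersections such that $O[Y_j]\cap B_j\in\I$. The choice
of $Y_j$ and $B_j$ is possible because the family $\{Y_1,\ldots,Y_{j-1}\}$
does not witness that $B_{j-1}$ is stable. As $O_k\cap B_k\notin\I$, there is
$X\in O_k\cap B_k$ which lies in none of the sets $O[Y_j]$. By (\ref{oy}),
$\nu_X(Y_j)\geq1$ for $1\leq j\leq k$. Thus $\nu_X(\omega)\geq k$, contrary to
$X\in O_k$.

By the claim, $K$ is covered up to a null set by countably many stable sets.
By (\ref{ad}), almost every $Y$ is thin and has finite intersection with all
members of the corresponding families ${\cal Y}_B$. For such $Y$ the set
$O[Y]$ is large in each of these stable sets, and hence in $K$. \QED

The next lemma is the main step.

\begin{lemma}\label{baire}
Let $K$ be a compact positive set, and let $O_n$ $(n\in\omega)$ be weakly open
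sets which are large in $K$. Then $K\cap\bigcap_nO_n\notin\I$.
\end{lemma}
\Proof
Let $N$ be a null set and $\nu$ a charge. Replacing $K$ by a compact positive
subset, we may assume that $K\cap N=\emptyset$. It is then enough to find
$Z\in K\cap\bigcap_nO_n$ with $\nu(Z)=0$.

Take $A\subseteq K$ as in \ref{closed}. By \ref{stable} we can arrange that
every $Y\in A$ is thin and that $O_n[Y]$ is large in $K$ for all $Y\in A$ and
all $n$.

List $2^{<\omega}$ in order type $\omega$, with shorter sequences first. By
recursion along this list we choose for each $\sigma$ a set $Z_\sigma\in A$, a
number $k_\sigma$ and a charge $\nu_\sigma$. For $\sigma\neq\emptyset$ we also
choose a set $X_\sigma\in A$ and numbers $l_\sigma<m_\sigma$.

By \ref{proper} there is $Z_\emptyset\in A$ with $\nu(Z_\emptyset)=0$. Let
$k_\emptyset=0$ and $\nu_\emptyset=\nu$. Now suppose that $\sigma$ has length
$n+1$, and let $Y=Z_{\sigma\restriction n}$.
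\begin{enumerate}
\item Choose $l_\sigma$ greater than all numbers chosen earlier.
\item By (\ref{ad}), the members of $A(Y,l_\sigma)$ which have finite
intersection with all earlier $X_\pi$ form a positive subset of $K$. Since
$O_n[Y]$ is large in $K$, this subset contains a set $X_\sigma\in O_n[Y]$ such
that $\nu_\pi(X_\sigma)=0$ for all earlier $\pi$.
\item The set $X_\sigma+_mY$ is in $A$ for infinitely many $m$ and in $O_n$
for all large $m$. So we can choose $m_\sigma>l_\sigma$ such that
$$Z_\sigma=X_\sigma+_{m_\sigma}Y\in A\cap O_n$$
and $X_\sigma\setminus m_\sigma$ is disjoint from all earlier $X_\pi$.
\item Choose $k_\sigma$ and $\nu_\sigma$ with
$W(Z_\sigma,k_\sigma,\nu_\sigma)\subseteq O_n$.
\end{enumerate}
Put $E_\sigma=[l_\sigma,m_\sigma)$ and $H_\sigma=X_\sigma\setminus m_\sigma$.
The intervals $E_\sigma$ are pairwise disjoint, and so are the sets
$H_\sigma$. If $\pi\subsetneq\sigma$, then
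$\nu_\pi(E_\sigma)=\nu_\pi(H_\sigma)=0$. Since $X_\sigma$ agrees with $Y$
below $l_\sigma$,
\begin{equation}\label{diff}
Z_\sigma\triangle Z_{\sigma\restriction n}\subseteq E_\sigma\cup H_\sigma
\subseteq\omega\setminus l_\sigma .
\end{equation}

Let $f\in2^\omega$. By (\ref{diff}) the sequence $Z_{f\restriction n}$
converges in the product topology. Its limit $Z_f$ belongs to $K$, because $K$
is compact. For $\pi\subset f$ define
$$E(\pi,f)=\bigcup\{E_\sigma:\pi\subsetneq\sigma\subset f\},\qquad
H(\pi,f)=\bigcup\{H_\sigma:\pi\subsetneq\sigma\subset f\}.$$
By (\ref{diff}) and the choice of the numbers $l_\sigma$,
$$Z_f\cap k_\pi=Z_\pi\cap k_\pi\quad\hbox{and}\quad
Z_f\triangle Z_\pi\subseteq E(\pi,f)\cup H(\pi,f).$$

Fix $\pi$, and let $f\neq g$ both extend $\pi$. Then $H(\pi,f)\cap H(\pi,g)$
is the union of the finitely many sets $H_\sigma$ such that $\sigma$ properly
extends $\pi$ and is an initial segment of both $f$ and $g$. Hence $\nu_\pi$
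vanishes on this intersection. Likewise $\nu_\pi$ vanishes on
$E(\pi,f)\cap E(\pi,g)$. By \ref{charges}(2),
$$\nu_\pi(Z_f\triangle Z_\pi)=0\quad\hbox{for all but countably many }
f\supset\pi .$$
There are countably many $\pi$, so we can choose $f$ for which this equality
holds for all $\pi\subset f$. Taking $\pi=f\restriction(n+1)$ gives
$Z_f\in W(Z_\pi,k_\pi,\nu_\pi)\subseteq O_n$. Taking $\pi=\emptyset$ gives
$\nu(Z_f)=\nu(Z_\emptyset)=0$. So $Z=Z_f$ is as required. \QED

We are ready to complete the proof of \ref{main}. Let $\J$ be the
$\sigma$-ideal generated by $\I$ together with all sets $O^\star\setminus O$,
where $O\subseteq2^\omega$ is weakly open. We show that no positive set
belongs to $\J$.

Suppose that $B$ is positive and
$$B\subseteq E\cup\bigcup_{n\in\omega}(O_n^\star\setminus O_n),$$
where $E\in\I$ and the sets $O_n$ are weakly open. By Lusin's theorem there is
a compact positive $K\subseteq B$ such that $K\cap O_n^\star$ is compact for
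every $n$. The sets
$$U_n=O_n\cup\bigl(2^\omega\setminus(K\cap O_n^\star)\bigr)$$
are weakly open. By (\ref{env}), $U_n$ is large in $K\cap O_n^\star$, and by
\ref{proper} it is large in $K\setminus O_n^\star$. So it is large in $K$. By
\ref{baire} there is $Z\in K\cap\bigcap_nU_n$ with $Z\notin E$. If
$Z\in O_n^\star$, then $Z\in U_n$ gives $Z\in O_n$. Thus $Z$ lies in none of
the sets $O_n^\star\setminus O_n$, which contradicts $Z\in B$.

Let $\Sigma$ be the $\sigma$-algebra of all $S\subseteq2^\omega$ such that
$S\triangle B\in\J$ for some Borel $B$, and put $\bar\rho(S)=\rho(B)$. Since
every Borel set in $\J$ is null, $\bar\rho$ is a well-defined measure
extending $\rho$. If $O$ is weakly open, then $O\triangle O^\star\in\J$ by
(\ref{env}). Hence $\Sigma$ contains all weakly Borel subsets of $2^\omega$.

Finally, $S\mapsto\bar\rho(S\cap2^\omega)$ is a probability measure on the
weakly Borel subsets of $\ell^\infty$. On a weakly compact set
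$S\subseteq\ell^\infty$ the weak topology agrees with the metrizable topology
of coordinatewise convergence. So $S$ is weakly separable, and therefore norm
separable. Distinct points of $2^\omega$ are at norm distance $1$, so
$S\cap2^\omega$ is countable and has measure zero. \QED

A closed subspace of a Banach space is weakly closed, and its weak topology is
the relative one. This gives the following.

\begin{corollary}
No Banach space containing an isomorphic copy of $\ell^\infty$ is a Radon
space in its weak topology. This applies to $L^\infty[0,1]$ and to every
infinite-dimensional von Neumann algebra. \QED
\end{corollary}

\section{Lebesgue measure and intersections of filters}

We return to the measure $\mu$, to which \emph{null} and \emph{almost every}
now refer. Fix a non-principal ultrafilter ${\cal U}$, and for
$f,g\in\ell^\infty$ let
$$\langle f,g\rangle=\lim_{n\to{\cal U}}\frac1n\sum_{i<n}f(i)g(i).$$
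Let ${\bf H}$ be the Hilbert space obtained by dividing out the vectors of
length zero and completing. Its dimension is at most $\cc$. For
$X\subseteq\omega$ let $d(X)=\lim_{n\to{\cal U}}|X\cap n|/n$ and
$r_X=2\chi_X-1$. Then $d$ is a charge and $r_X$ is a unit vector.

For fixed $f\in\ell^\infty$ the strong law of large numbers gives
$\langle r_X,f\rangle=0$ for almost every $X$. By approximation,
\begin{equation}\label{orth}
\hbox{for each }e\in{\bf H},\quad\langle r_X,e\rangle=0
\hbox{ for almost every }X.
\end{equation}

The first theorem answers a question of Fremlin [F, 464Z]. It uses a theorem
of Gitik and Shelah ([GS]; see also [F, \S543]): a nonzero finite atomless
measure defined on all subsets of a set has a nonseparable measure algebra.

\begin{theorem}
Suppose that $\mu'$ is an extension of $\mu$ which measures all weakly open
subsets of $2^\omega$. Then there is a real-valued measurable cardinal
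$\leq\cc$, and the measure algebra of $\mu'$ is not separable. In particular,
some weakly open set is not measurable for Talagrand's measure.
\end{theorem}
\Proof
Let $\{e_\alpha:\alpha<\kappa\}$ be an orthonormal basis of ${\bf H}$. For
$k\geq1$ put
$$O_{\alpha,k}=\{X:|\langle r_X,e_\alpha\rangle|>1/k\}.$$
These sets are weakly open and cover $2^\omega$, and each is null by
(\ref{orth}). By Bessel's inequality the set
$s_k(X)=\{\alpha:X\in O_{\alpha,k}\}$ is finite. For each $j$ the set
$\{X:|s_k(X)|\geq j\}$ is weakly open. So there are $j,k\geq1$ such that
$G=\{X:|s_k(X)|=j\}$ has positive $\mu'$-measure.

For every ${\cal S}\subseteq[\kappa]^j$ the set
$$G_{\cal S}=\{X\in G:s_k(X)\in{\cal S}\}
=G\cap\bigcup_{s\in{\cal S}}\ \bigcap_{\alpha\in s}O_{\alpha,k}$$
is $\mu'$-measurable. Hence ${\cal S}\mapsto\mu'(G_{\cal S})$ is a nonzero
finite measure on all subsets of $[\kappa]^j$, and it vanishes on points. As
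$\kappa\leq\cc$, this gives a real-valued measurable cardinal $\leq\cc$, and
the measure is atomless. Its measure algebra is nonseparable by the theorem of
Gitik and Shelah, and it embeds isometrically into the measure algebra of
$\mu'$. The last assertion follows because Talagrand's measure has a separable
measure algebra. \QED

The second theorem shows that the cardinal ${\mathfrak f}_{\cal N}$ of [Ba2],
the least number of nonmeasurable filters with null intersection, equals
$\aleph_1$. As in [Ba2], the filters are generated by disjoint parts of an
independent family; here Bessel's inequality takes the place of genericity. We
use Mycielski's theorem [M]: if $R\subseteq2^\omega\times2^\omega$ has measure
$1$, then there is a perfect set $P$ such that $(X,Y)\in R$ for all distinct
$X,Y\in P$.

\begin{theorem}
There are nonmeasurable filters $\F_\alpha$, $\alpha<\cc$, such that
$\bigcap_{\alpha\in I}\F_\alpha$ has measure zero for every uncountable
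$I\subseteq\cc$.
\end{theorem}
\Proof
Let $\langle(\alpha_\xi,N_\xi):\xi<\cc\rangle$ list all pairs consisting of an
ordinal below $\cc$ and a null $G_\delta$ set. We choose recursively
$X_\xi\notin N_\xi$ such that $d(X_\xi\cap Y)=d(Y)/2$ for every $Y$ in the
algebra ${\cal A}_\xi$ generated by $\{X_\eta:\eta<\xi\}$.

At stage $\xi$ apply Mycielski's theorem to the set of pairs $(X,Y)$ such that
$X\notin N_\xi$ and $X\triangle Y$ has asymptotic density $1/2$. This gives a
perfect set $P$, disjoint from $N_\xi$, for which $\{r_X:X\in P\}$ is
orthonormal. By Bessel's inequality, for each $Y$ all but countably many
$X\in P$ satisfy
$$2d(X\cap Y)-d(Y)=\langle r_X,\chi_Y\rangle=0.$$
Since $|{\cal A}_\xi|<\cc$, some $X_\xi\in P$ satisfies this for all
$Y\in{\cal A}_\xi$.

The sets $X_\xi$ are independent with respect to $d$, and $d(X_\xi)=1/2$. Let
$\F_\alpha$ be the filter generated by the cofinite sets and
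$\{X_\xi:\alpha_\xi=\alpha\}$. It is contained in no null $G_\delta$ set, so
it is nonmeasurable by \ref{tal}.

Suppose that $X\in\F_\alpha$ for uncountably many $\alpha$. For each of these
$\alpha$ choose a finite set $u_\alpha\subseteq\{\xi:\alpha_\xi=\alpha\}$ such
that $Y_\alpha=\bigcap_{\xi\in u_\alpha}X_\xi$ is almost contained in $X$. The
sets $u_\alpha$ are pairwise disjoint, and infinitely many of them have the
same size $k$. The corresponding sets $Y_\alpha$ are independent and
$d(Y_\alpha)=2^{-k}$. Hence $d(X)\geq1-(1-2^{-k})^j$ for every $j\geq1$, that
is, $d(X)=1$. Since $d(X)=1/2$ for almost every $X$, the set of such $X$ is
null. \QED

\end{document}
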